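\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rigid symmetries of bosonic D-strings beyond the polynomial class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known classification of the rigid symmetries of bosonic D-strings covers transformations that are polynomial in derivatives once auxiliary fields are introduced. We remove this restriction. In an arbitrary background, generalized Killing vectors still give all smooth symmetries, of any derivative order, unless one of the two connections with torsion has a parallel timelike vector field. In Minkowski space they do not. There we find all smooth symmetries for $D\ge5$: the Weyl--Kac--Moody algebra is a proper subalgebra of an algebra parametrized by two arbitrary Lagrangians for curves on a sphere. For analytic backgrounds with full holonomy we also give a curvature criterion for further symmetries that are allowed to be singular. The Kerr metric has none.
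\end{abstract}

\section*{Introduction}

Brandt, Gomis and Sim\'on found that the rigid symmetries of bosonic D-strings are governed by generalized Killing vector equations, and that in flat space they form a Kac--Moody version of the Weyl algebra \cite{BGS}. They proved completeness in \cite{BGS2}, extending the analysis of the fundamental string in \cite{BTV}. Curved targets \cite{BGS3} and supersymmetric models \cite{super} followed. Transformations built from Killing tensors were recently examined for general branes in \cite{BGK}.

The completeness theorem of \cite{BGS2} assumes that, in the formulation with auxiliary fields, a symmetry is polynomial in derivatives. This is essential to its proof, which bounds the derivative order by counting conformal weights. A ratio such as $\partial_+x^1/\partial_+x^0$ has weight zero and escapes the counting, although it is smooth on every timelike world-sheet. The Born--Infeld action is not polynomial itself, so it gives no reason to discard such functions.

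We allow arbitrary smooth dependence on finitely many derivatives and obtain three results.
\begin{enumerate}
\item In any background without a parallel timelike vector field, the list of \cite{BGS} remains complete. The metric, dilaton, two-form and Ramond--Ramond fields are otherwise unrestricted.
\item In flat space that list is incomplete. We construct further symmetries of arbitrarily high order and prove that for $D\ge5$ there are no others.
\item For analytic backgrounds with full holonomy, symmetries defined only on an open set of field configurations are controlled by a single linear equation with the curvature as source. Among four-dimensional Einstein spaces with full holonomy it can be solved only for de Sitter and anti-de Sitter space.
\end{enumerate}

Several ingredients have a history. Functionals of the left-moving null curve of a flat string are well known to be conserved \cite{Pohl}, and the description by two curves on a sphere is due to Kibble and Turok \cite{KT}. What we add in flat space is the off-shell D-string symmetry and the completeness proof. The link between holonomy and chiral currents appears in \cite{HP}. That the leading coefficient of a higher symmetry is constant along characteristics is a standard tool for hyperbolic equations, as are characteristic Lie algebras \cite{ZS}. Our main new step is to combine the negative weight of this coefficient with the noncompactness of Lorentzian holonomy. The current in the third result generalizes the Hopf differential of strings in constant curvature \cite{dVS}, in the spirit of Abresch and Rosenberg \cite{AR}.

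\section*{Actions}

Let $M$ be a contractible target space of dimension $D=d+2\ge3$. Let $g$ and $B$ be a Lorentzian metric and a two-form on $M$, both depending smoothly on a parameter $\varphi$ in an open interval. We consider
\begin{equation}
L=-{\rm vol}_g+\tfrac12B_{mn}\,dx^m\wedge dx^n+\varphi\,da ,
\label{L}
\end{equation}
where ${\rm vol}_g$ is the induced area form, $a$ is the $U(1)$ gauge field and $\varphi$ is now a world-sheet scalar. A dot denotes $\partial/\partial\varphi$, and $H=dB$ at fixed $\varphi$.

The general D-string is included. For
\[
g=\big(e^{-2\Phi}+(\varphi-C_0)^2\big)^{1/2}\hat g,\qquad B=C_2+\varphi\, b ,
\]
the field $\varphi$ is auxiliary. Eliminating it gives $-e^{-\Phi}\sqrt{-\det(\hat g+\mathcal F)}\,d^2\sigma+C_2+C_0\mathcal F$ with $\mathcal F=da+b$, pull-backs being understood.

A \emph{local function} is a smooth function of $\sigma^\mu$, the fields and finitely many of their derivatives, defined on an open set of jets with Lorentzian induced metric. It is \emph{regular} if it is defined on all such jets. A \emph{symmetry} is a variation $\Delta$ of the fields by local functions such that $\Delta L$ is $d$ of a local one-form. It is \emph{trivial} if, near each on-shell jet, it agrees on-shell with a gauge transformation whose parameters are local functions.

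The symmetries of \cite{BGS} have $\Delta x=\zeta(x,\varphi)$ and $\Delta\varphi=\chi(\varphi)$, with
\begin{equation}
\mathcal L_\zeta g+\chi\dot g=0,\qquad \mathcal L_\zeta H+\chi\dot H=0 .
\label{kill}
\end{equation}
Up to a total derivative, these conditions leave only terms proportional to $d\varphi$ in the variation of $L$, and $\Delta a$ is chosen to cancel them. We say that these symmetries are of \emph{Killing type}. A symmetry is \emph{hidden} if it is not of Killing type up to a trivial one. For symmetries that are not regular, this comparison is made near each jet, with local solutions of (\ref{kill}).

The field equations say that $\varphi$ is constant, express $da$ through the other fields, and require $x$ to be a string solution in the background $(g,B)$. Let $\nabla$ and $\bar\nabla$ be the metric connections $\nabla^{\rm LC}_XY\pm\frac12H(X,Y,\cdot)^\sharp$, and let $R$ be the curvature of $\nabla$. Take positively oriented conformal coordinates with $\ell=\partial_+x$ and $n=\partial_-x$ future directed. Then
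\begin{equation}
g(\ell,\ell)=g(n,n)=0,\qquad \nabla_-\ell=\bar\nabla_+n=0 .
\label{eom}
\end{equation}
Each statement below has a mirror image, in which $(+,\ell,\nabla)$ and $(-,n,\bar\nabla)$ are exchanged.

By the Goursat problem for (\ref{eom}), a local solution is fixed up to gauge by $\varphi$ and two arbitrary null curves through a point, with independent tangents. We use their jets
\[
\ell_j=\nabla_+^j\ell,\qquad n_j=\bar\nabla_-^jn
\]
as on-shell variables. At fixed $\ell_0,\dots,\ell_{j-1}$, the allowed variations of $\ell_j$ fill the hyperplane $\ell^\perp$. From (\ref{eom}),
\begin{equation}
\nabla_-\ell_{j+1}=\nabla_+\nabla_-\ell_j+R(n,\ell)\ell_j,\qquad \nabla_+n=H(\ell,n,\cdot)^\sharp .
\label{rec}
\end{equation}
Hence $\nabla_-\ell_j$ is linear in $n$ and polynomial in $\ell_0,\dots,\ell_{j-1}$. It has weight $j+1$ if $\ell_i$ is given weight $i+1$. By linearity, $n$ may be replaced by any tangent vector. This defines a \emph{jet transport} of null curves along arbitrary paths in $M$. It exists along the whole path because the system is triangular.

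Suppose that a function $F$ of these variables obeys $\partial_-F=0$. If $n_j$ is the highest of the $n_i$ in $F$, the coefficient of $n_{j+1}$ in $\partial_-F$ shows that $F$ does not depend on $n_j$ after all. So $F$ depends only on $\varphi$, $x$ and the $\ell_j$. Since null vectors span the tangent space, $F$ is invariant under jet transport. We call $F$ \emph{chiral of weight $w$} if in addition
\[
F(\gamma\circ\tau)=\tau'(0)^wF(\gamma)
\]
for every increasing reparametrization $\tau$ of the curve $\gamma$ with $\tau(0)=0$. For functions that are not regular, both invariances are meant infinitesimally.

We use the following standard parts of Noether's theory \cite{Noether}. A symmetry evaluated on a solution solves the linearized equations. Every conserved local current is on-shell the Noether current $J$ of a symmetry. If $\omega$ is the presymplectic current, then on-shell
\begin{equation}
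\omega(\delta,\Delta)=\delta J+d\kappa(\delta)
\label{ham}
\end{equation}
with $\kappa$ local, and one may take $J=0$ for gauge transformations. Taking the exterior derivative in field space gives
\begin{equation}
\int_\Sigma(\mathcal L_\Delta\omega)(\delta_1,\delta_2)=0
\label{symp}
\end{equation}
for linearized solutions $\delta_1,\delta_2$ that vanish near the ends of a spacelike segment $\Sigma$. The field $a$ enters $\omega$ only through the term $\delta\varphi\wedge\delta a$.

\section*{Rigid symmetries}

Our first result is the following.

\medskip\noindent
\emph{Suppose that, for a dense set of values of $\varphi$, neither $\nabla$ nor $\bar\nabla$ has a parallel timelike vector field. Then (\ref{L}) has no hidden regular symmetry, of any derivative order.}
\medskip

The proof has three steps. The first two do not use regularity and will be needed again.

\paragraph{Step 1: the invariant data of a symmetry.}
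Consider a linearized solution with $\delta\varphi=\chi$ and
\[
\delta x=V=Q+\xi\ell+\bar\xi n ,
\]
where $Q$ is normal to the world-sheet. The normal space is Euclidean, and we identify it with $\ell^\perp/\ell$. Let $K,\bar K$ be the normal parts of $\ell_1,n_1$. Let $D_-,\bar D_+$ be the normal parts of $\nabla_-,\bar\nabla_+$; they preserve the normal metric.

The variation preserves the conformal gauge if and only if
\begin{equation}
2g(\bar\nabla_+V,\ell)+\chi\dot g(\ell,\ell)=0,\qquad 2g(\nabla_-V,n)+\chi\dot g(n,n)=0 .
\label{gauge}
\end{equation}
The second condition is equivalent to
\begin{equation}
\partial_-\xi=\mu,\qquad \mu=\frac{g(Q,\bar K)-\frac12\chi\dot g(n,n)}{g(\ell,n)},
\label{mu}
\end{equation}
and the first is its mirror image. On a given solution both can be met by adjusting $\xi$ and $\bar\xi$. The linearization of (\ref{eom}) is then
\begin{equation}
\nabla_-\bar\nabla_+V=R(n,V)\ell-\chi\dot\Gamma(n,\ell),
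\label{lin}
\end{equation}
where $\Gamma$ denotes the coefficients of $\nabla$. In its normal part the undifferentiated $\xi$ cancels, because $D_-K=(R(n,\ell)\ell)^\perp$. What remains is a wave equation for $Q$ alone,
\begin{equation}
D_-\bar D_+Q+\mu K=(R(n,Q)\ell)^\perp+\chi\Big(\frac{\dot g(\ell,\ell)}{2g(\ell,n)}\bar K-\dot\Gamma(n,\ell)^\perp\Big).
\label{jac}
\end{equation}

A linearized solution with $\delta\varphi=0$ can be left unchanged near one point and made to vanish near a nearby, spacelike separated point. To do so, cut off the Cauchy data of (\ref{jac}) and the gauge parameters. This has the following consequence.

\medskip\noindent
$(*)$ \emph{If a local expression, multilinear in one or more linearized solutions with $\delta\varphi=0$, is always constant over the world-sheet, then it vanishes.}
\medskip

Now let $\Delta$ be a symmetry. Put $\chi=\Delta\varphi$ and let $Q$ be the normal part of $\Delta x$, both taken on-shell. Since $d\chi=0$, applying $(*)$ to $\delta\chi$ gives $\chi=\chi(\varphi)$.

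The commutator of $\Delta$ with a compactly supported gauge transformation is a compactly supported linearized solution with $\delta\varphi=0$. Its normal part vanishes by uniqueness for (\ref{jac}). This says that $Q$ is a $U(1)$-invariant world-sheet scalar. It is therefore a reparametrization invariant function of $\varphi,x,\ell_j,n_j$.

We claim that \emph{$\Delta$ is trivial if and only if $Q=\chi=0$, and that its current is then locally exact on-shell}. A trivial symmetry clearly has $Q=\chi=0$. Conversely, if $Q=\chi=0$, then on-shell $\Delta$ is a diffeomorphism plus a shift of $a$ by a local one-form $\alpha$. After a change of $\kappa$, (\ref{ham}) reads
\[
\pm\,\delta\varphi\;\alpha=\delta J+d\kappa .
\]
On variations with $\delta\varphi=0$ this implies $d\,\delta\kappa=0$, so $\delta\kappa=0$ there by $(*)$. Locally, then, $\kappa=-\delta G+\kappa_0\,\delta\varphi$ with local functions $G,\kappa_0$. It follows that $J-dG$ is a closed one-form $\beta$ depending only on $\sigma$ and the constant $\varphi$, and that $\pm\alpha=d\kappa_0+\dot\beta$. Both $J$ and $\alpha$ are locally exact, as claimed.

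\paragraph{Step 2: reduction to chiral functions.}
We show that \emph{if, for a dense set of $\varphi$, all chiral functions of negative weight and their mirror images vanish, then no symmetry is hidden}. For regular symmetries the hypothesis is needed only for regular functions. By continuity, the functions constructed below then vanish for all $\varphi$.

Let $Q$ be independent of the $\ell_j$ with $j>k$. For $v\in\ell^\perp$, let $Av$ be the normal part of the derivative of $Q$ with respect to $\ell_k$ in the direction $v$. Reparametrization invariance gives $A\ell=0$, so $A$ is an endomorphism of the normal space. It also shows that $A$ has weight $-(k+1)$.

The expression $\bar D_+Q$ is affine in $\ell_{k+1}$ with linear part $A$. None of the $\nabla_-\ell_j$ with $j\le k+1$ contains $\ell_{k+1}$. Differentiating (\ref{jac}) with respect to $\ell_{k+1}$ therefore gives
\begin{equation}
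D_-A=0\quad(k\ge1),\qquad D_-A=-\mu\,\mathbf 1\quad(k=0).
\label{symbol}
\end{equation}
For $k\ge1$ the function ${\rm tr}\,A^TA$ is chiral of negative weight, so $A=0$. By induction and mirror symmetry, $Q$ depends only on $\varphi,x,\ell,n$.

For $k=0$ the same argument removes the trace-free part of $A$. Thus $A=-\xi\mathbf 1$, where $\xi(\varphi,x,\ell,n)$ solves (\ref{mu}). Define $\bar\xi$ in the mirror way. Then $V=Q+\xi\ell+\bar\xi n$ depends only on $\varphi,x,\ell,n$, has weight zero, and satisfies (\ref{gauge}) and (\ref{lin}).

Let $\partial_vV$ be its derivative with respect to $\ell$ along $v\in\ell^\perp$. The normal part of $\partial_vV$ is $Av+\xi v^\perp=0$. The coefficient of $\ell_1$ in (\ref{gauge}) gives $g(\partial_vV,\ell)=0$. Hence $\partial_vV=b(v)\ell$ for a normal covector $b$ of weight $-2$. The coefficient of $\ell_1$ in (\ref{lin}) gives $D_-b=0$. So $|b|^2$ is chiral of weight $-4$, and $b=0$. Together with the mirror argument this proves $V=\zeta(x,\varphi)$.

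Now (\ref{gauge}) says that $\mathcal L_\zeta g+\chi\dot g=cg$ for a function $c$. Equation (\ref{lin}) says that the variation of $\Gamma(n,\ell)$ under $\mathcal L_\zeta+\chi\partial_\varphi$ vanishes:
\[
dc(\ell)\,n+dc(n)\,\ell-g(\ell,n)\,dc^\sharp+(\mathcal L_\zeta H+\chi\dot H-cH)(n,\ell,\cdot)^\sharp=0 .
\]
By bilinearity this holds for all vectors $\ell,n$. Its symmetric and antisymmetric parts give $c=c(\varphi)$ and $\mathcal L_\zeta H+\chi\dot H=cH$.

At constant $\varphi$, the transformation thus multiplies the first two terms of (\ref{L}) by $c$, up to an exact form. On variations with $\delta\varphi=0$ we get $\mathcal L_\Delta\omega=c\,\omega$, again up to an exact form. But $\int_\Sigma\omega$ pairs the Cauchy data of (\ref{jac}) nontrivially, so (\ref{symp}) forces $c=0$. Hence $(\zeta,\chi)$ solves (\ref{kill}). By Step 1, $\Delta$ differs from the corresponding symmetry of Killing type by a trivial one.

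\paragraph{Step 3: noncompact holonomy.}
Fix $\varphi$ and suppose that $\nabla$ has no parallel timelike vector field. We show that \emph{every regular chiral function $F$ of weight $w<0$ vanishes}.

Describe jets at a point by the coordinate derivatives $x_j=\partial_+^jx$, $j\ge1$. Transport around a loop with holonomy $\Lambda$ acts by
\[
T:\quad x_j\mapsto\Lambda x_j+p_j(x_1,\dots,x_{j-1}).
\]
Here $p_j$ is a sum of monomials $x_{i_1}\cdots x_{i_r}$ with $r\ge2$ and $i_1+\dots+i_r=j$. Let $x_j(m)$ be the components of $T^m\gamma$. We will find a loop and numbers $r_m\to\infty$ such that
\begin{equation}
|x_1(m)|\ge C^{-1}r_m,\qquad |x_j(m)|\le C\,r_m^{\,j}
\label{growth}
\end{equation}
for large $m$, whenever the tangent of $\gamma$ avoids one exceptional ray. The constant $C$ may depend on $\gamma$.

This suffices. The rescaled jets $\gamma_m(t)=(T^m\gamma)(t/r_m)$ stay in a compact set of null jets with nonzero tangent, on which $F$ is bounded. Therefore
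\[
F(\gamma)=F(T^m\gamma)=r_m^{\,w}F(\gamma_m)\longrightarrow0 .
\]
Continuity takes care of the exceptional ray.

\emph{Case (a): some holonomy $\Lambda$ has an eigenvalue $\lambda>1$.} Then $\|\Lambda^m\|=O(\lambda^m)$, and $|\Lambda^mx_1|$ grows like $\lambda^m$ unless $x_1$ lies on the repelling null ray. For $j\ge2$, induction on $j$ gives
\[
|x_j(m)|=O\Big(\sum_{i\le m}\lambda^{m-i}\lambda^{ji}\Big)=O(\lambda^{jm}).
\]
So (\ref{growth}) holds with $r_m=\lambda^m$.

\emph{Case (b): no holonomy has such an eigenvalue.} The holonomy group is connected, since $M$ is contractible. We first show that it fixes a null vector. Let $W$ be a minimal invariant subspace containing a timelike vector; by hypothesis $\dim W\ge2$. A connected Lie subgroup of $SO_0(1,q)$ acting irreducibly on $\mathbb R^{1,q}$ is the whole group \cite{DO}, and would contain boosts. So $W$ has a proper nonzero invariant subspace $U$. By minimality $U$ is degenerate, and $U\cap U^\perp$ is an invariant null line. Its generator $\nu$ is fixed, because no eigenvalue exceeds one.

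The stabilizer of $\nu$ is the Euclidean group of $\mathbb R^d$. In light-cone components $(u,y,v)$ with $\nu=\partial_v$ it acts by
\begin{equation}
u\mapsto u,\qquad y\mapsto Oy+eu,\qquad v\mapsto v+e\cdot Oy+\tfrac12e^2u ,
\label{eucl}
\end{equation}
with $O\in SO(d)$ and $e\in\mathbb R^d$. The holonomy group has no common fixed point in $\mathbb R^d$, since that would give a second fixed null vector and hence a fixed timelike one.

Some single element then has no fixed point. This is clear if the holonomy algebra contains a translation. Otherwise the algebra embeds in $so(d)$ and is the sum of its centre and a compact semisimple ideal. The ideal fixes a nonempty affine subspace. A one-parameter group of isometries with a fixed point has one in every invariant affine subspace, by orthogonal projection. If every central generator had a fixed point, successive restriction would therefore produce a common one. So some generator has none, and neither does its exponential $\Lambda$.

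For this $\Lambda$ the orbits in $\mathbb R^d$ grow linearly. Thus $|\Lambda^mx_1|$ grows like $m^2$ for every null $x_1$ not parallel to $\nu$. We take $r_m=m^2$, and it remains to bound the higher $x_j$.

Extend $\nu$ to a $\nabla$-parallel field. It is Killing and $d\nu^\flat=\pm\iota_\nu H$, so it also preserves $H$. In any chart with $\nu=\partial_v$, the coefficients in
\[
\partial_-\partial_+x^m=-\Gamma^m_{ab}\,\partial_-x^a\partial_+x^b
\]
are independent of $v$ and satisfy $\Gamma^m_{av}=0$. Neither this equation nor its $\partial_+$-derivatives contain any $x_i^v$ on the right. The nonlinear terms in a change between two such charts do not contain them either. Covering the loop with such charts, we see that the $p_j$ are independent of all $x_i^v$.

Transport also preserves $g(\nu,\ell)$ and all its $\partial_+$-derivatives. Choose the chart at the base point so that the coordinate basis there is the light-cone basis. Then $T$ preserves $x_j^u+q_j$, where $q_j$ is a polynomial of the same kind as $p_j$.

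Assume that $x_i^u(m)$ and $x_i^y(m)$ are $O(m^{2i-1})$ for $i<j$, which is true for $i=1$. Each monomial of $p_j$ and $q_j$ has at least two factors, so both are $O(m^{2j-2})$. The conservation law and (\ref{eucl}) then give, in turn,
\[
x_j^u(m)=O(m^{2j-2}),\qquad x_j^y(m)=O(m^{2j-1}),\qquad x_j^v(m)=O(m^{2j}).
\]
This closes the induction and proves (\ref{growth}). The first result follows from Step 2.

\paragraph{A test for hidden symmetries.}
In the opposite direction we have the following. \emph{Let $\rho(\varphi,x,\ell_0,\dots,\ell_k)$ be chiral of weight one and not affine in $\ell_k$. Then the conserved current $\rho\,d\sigma^+$ belongs to a hidden symmetry.}

Otherwise Step 1 would give locally $\rho=J_++\partial_+G$, where $J$ is a current of Killing type. Work in conformal coordinates with $a_+=0$. Then $J_+$ is linear in $\ell$. The $\partial_+$-derivatives of the remaining variables $\sigma$, $x$, $n_j$ and $\partial_-^ja_-$ are affine in $\ell$ and contain no higher $\ell_j$. The function $G$ cannot depend on any $\ell_j$ with $j\ge k$, since $\rho-J_+$ does not contain $\ell_{j+1}$. So $\rho$ would be affine in $\ell_k$, a contradiction.

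\section*{Examples and discussion}

Consider first $g=f(\varphi)g_0$ with $f>0$ and $B=0$. The choice $f=(1+\varphi^2)^{1/2}$ is the Born--Infeld string with constant dilaton. Both connections equal the Levi-Civita connection of $g_0$. The first result therefore applies unless $g_0$ is locally a product $-dt^2+g_N$. In particular, the loop algebra found in \cite{BGS3} for $AdS_5\times S^5$ contains all regular symmetries.

The exception is needed. Suppose that $g_0=-dt^2+g_N$ and that the holonomy of $g_N$ is not transitive on the unit sphere. There is then a non-affine invariant function $h$ on that sphere. By the test above, $\rho=\ell^0h(\vec\ell/\ell^0)$ gives a hidden regular symmetry. A four-dimensional Einstein metric of product form is flat, since $g_N$ is three-dimensional and Ricci flat. Hence \emph{a four-dimensional Einstein target has hidden regular symmetries if and only if it is flat}.

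We now solve the flat case, $M=\mathbb R^D$ and $g_0=\eta$. A centred dot denotes contraction with $\eta$. Split $dx^0=e^++e^-$ into null one-forms of the induced metric, with dual vector fields $\partial_\pm$. Then, also off-shell,
\[
dx=\ell e^++ne^-,\qquad \ell=(1,s),\quad n=(1,\bar s),\qquad s\neq\bar s\in S^d .
\]
On-shell $e^\pm=d\sigma^\pm$, $s=s(\sigma^+)$ and $\bar s=\bar s(\sigma^-)$. We write $s'=\partial_+s$ and $[s]$ for a finite jet of $s$, and we put $\Pi=\ell e^+-ne^-$.

Let $h(\varphi,[s])$ be any smooth function, regarded as a Lagrangian for curves on $S^d$. Let $E(h)\in T_sS^d$ be its Euler--Lagrange expression and $\mathcal E(h)$ its Ostrogradsky energy, and put
\[
V_h=(\mathcal E(h),E(h)).
\]
The first variation formula along a $+$ line is then
\begin{equation}
\delta(he^+)=V_h\cdot\delta(\ell e^+)+\dot h\,\delta\varphi\,e^++\text{total derivative}.
\label{firstvar}
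\end{equation}
At constant $\varphi$, the energy identity $\mathcal E'=-s'\cdot E$ says that $\ell\cdot\partial_+V_h=0$. Define $V_{\bar h}$ in the same way for $\bar h(\varphi,[\bar s])$.

Our second result is the following.

\medskip\noindent
\emph{For all $h$ and $\bar h$, the transformation}
\begin{equation}
\Delta x=\frac{V_h+V_{\bar h}}{2f},\qquad \Delta\varphi=0,\qquad
\Delta a=\dot f\,\Delta x\cdot\Pi-\dot h\,e^++\dot{\bar h}\,e^-
\label{new}
\end{equation}
\emph{is a regular symmetry. For $D\ge5$, every regular symmetry is, up to a trivial one, the sum of (\ref{new}) and a symmetry of Killing type with}
\begin{equation}
\Delta\varphi=\chi(\varphi),\qquad \Delta x=\Lambda(\varphi)x-\frac{\chi\dot f}{2f}\,x,\qquad \Lambda(\varphi)\in so(1,D-1).
\label{old}
\end{equation}
\emph{This sum is trivial exactly when $\chi=0$, $\Lambda=0$ and}
\begin{equation}
h=c(\varphi)\cdot\ell+\partial_+G(\varphi,[s]),\qquad \bar h=-c(\varphi)\cdot n+\partial_-\bar G(\varphi,[\bar s])
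\label{kernel}
\end{equation}
\emph{for some vector $c$ and functions $G,\bar G$.}

\paragraph{Invariance.}
Let $\simeq$ denote equality up to $d$ of a local form. For $\Delta\varphi=0$,
\[
\Delta L\simeq\Delta x\cdot d(f\Pi)-d\varphi\wedge\Delta a,\qquad d\Pi=2d(\ell e^+)=-2d(ne^-).
\]
Conformal coordinates exist off-shell as well. Taking $\delta=\partial/\partial\sigma^-$ in (\ref{firstvar}) gives $V_h\cdot d(\ell e^+)\simeq-d\varphi\wedge\dot h\,e^+$. Likewise $V_{\bar h}\cdot d(ne^-)\simeq-d\varphi\wedge\dot{\bar h}\,e^-$. Inserting (\ref{new}), we find $\Delta L\simeq0$. The Noether current is $he^+-\bar he^-$, up to sign.

\paragraph{Completeness.}
Let $\Delta$ be regular. Subtracting (\ref{old}), we may assume $\chi=0$. All constructions below depend smoothly on $\varphi$, which we suppress.

Identify the normal space with $T_sS^d$. Then (\ref{jac}) becomes $\partial_-Y=-\mu s'$, with $Y=\bar D_+Q$. The operator $\partial_-$ does not act on $[s]$. In a chart of the sphere, the function
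\[
\xi=-\big(Y^1-Y^1|_{s'^1=0}\big)/s'^1
\]
is therefore smooth and solves $\partial_-\xi=\mu$. A partition of unity in $s$ gives a regular solution. With the mirror $\bar\xi$, we obtain a regular vector $V=Q+\xi\ell+\bar\xi n$ such that
\[
\partial_+\partial_-V=0,\qquad \ell\cdot\partial_+V=n\cdot\partial_-V=0 .
\]

A function annihilated by $\partial_-$ is independent of $[\bar s]$, and then also of $x$. So $\partial_+V$ depends only on $[s]$, and $\partial_-V$ only on $[\bar s]$. The derivatives $\partial V/\partial x^m$ are then annihilated by both $\partial_\pm$ and form a constant matrix $N$.

The derivatives of $V-Nx$ in the variables $[\bar s]$ are annihilated by $\partial_+$. They thus define a closed one-form on the space of the $[\bar s]$, which is simply connected. Hence
\[
V=Nx+V_+[s]+V_-[\bar s].
\]
Evaluating $\ell\cdot\partial_+V=0$ on constant $s$ gives $\ell\cdot N\ell=0$. So $N$ is a Lorentz generator plus a multiple $\lambda\mathbf 1$ of the identity, and $\ell\cdot\partial_+V_+=0$. We subtract the Lorentz part using (\ref{old}).

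Next we apply (\ref{symp}) to a solution with $s'\ne0$. As variations we take $\delta_ix=(0,W_i(\sigma^+))$, with $W_i$ compactly supported and $s\cdot W_i'=0$. Then $\delta_is=W_i'$ and $\delta_i\bar s=0$. In conformal gauge $\omega$ is the presymplectic current of free fields, so (\ref{symp}) reads
\[
0=\int(\delta_1\vec V\cdot W_2'-\delta_2\vec V\cdot W_1')\,d\sigma^+=\int W_2'\cdot(2\lambda W_1+\mathcal HW_1')\,d\sigma^+ .
\]
Here $\mathcal H$ is the Helmholtz operator of the source form $\vec V_+\cdot\delta s$, that is, its linearization minus the adjoint.

The field $W_2'$ is an arbitrary compactly supported tangent field with zero integral. The tangential part of $2\lambda W_1+\mathcal HW_1'$ is therefore the tangential part of a constant vector. That vector is zero, as one sees outside the support of $W_1$.

Any germ $W$ with $s\cdot W'=0$ occurs as a germ of $W_1$. Indeed, for a cutoff function $\theta$, the field
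\[
\theta W+\theta'\,(s\cdot W)\,s'/|s'|^2
\]
satisfies the same constraint. Constant germs give $\lambda=0$. Arbitrary germs then give $\mathcal H=0$, which extends to $s'=0$ by continuity.

The Helmholtz condition and the usual homotopy formula \cite{Noether} yield Lagrangians $h_1[s]$ and $h_2[s]$ for $\vec V_+\cdot\delta s$ on the two stereographic charts. On the overlap, $\delta(h_1-h_2)=\partial_+\vartheta$ for a one-form $\vartheta$ on jet space. From $\partial_+\delta\vartheta=0$ we get $\delta\vartheta=0$, as in $(*)$. For $d\ge3$ the overlap is simply connected. Hence $\vartheta=\delta G$ and $h_1-h_2=\partial_+G+{\rm const}$. Splitting $G$ with a partition of unity glues the two Lagrangians into a global $h$.

The spatial part of $V_+-V_h$ is parallel to $s$, so $V_+-V_h=\alpha\ell+(\beta,\vec0\,)$. Both vectors obey $\ell\cdot\partial_+V=0$, so $\beta$ is constant. We absorb it by adding a constant to $h$, and $\alpha\ell$ does not affect $Q$. We treat $V_-$ in the same way and rescale $h,\bar h$ by $2f$. Completeness now follows from Step 1.

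\paragraph{Trivial combinations.}
If the sum of (\ref{new}) and (\ref{old}) is trivial, then $\chi=0$ and $\Delta x=\xi\ell+\bar\xi n$. Since $\Delta x$ satisfies (\ref{gauge}), $\xi$ depends only on $[s]$ and $\bar\xi$ only on $[\bar s]$. Separation of variables gives $\Lambda=0$, $V_h\equiv c$ modulo $\ell$, and $V_{\bar h}\equiv-c$ modulo $n$. One has
\begin{equation}
V_{c\cdot\ell}=c-(\vec c\cdot s)\,\ell .
\label{transl}
\end{equation}
So $h-c\cdot\ell$ has zero Euler--Lagrange expression and zero energy. By the argument just used for $h_1-h_2$, it is a total derivative. This gives (\ref{kernel}). The converse follows from (\ref{transl}) and Step 1.

\medskip
By (\ref{transl}), the Weyl--Kac--Moody algebra of \cite{BGS} is the part of the full algebra in which $h$ and $\bar h$ are affine functions on the sphere. The choice $h=s^1s^2$ is already hidden. The choice $h=\frac12|s'|^2$ gives the third-order symmetry
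\[
\Delta x=\frac1{2f}\Big(\tfrac12|s'|^2,\ -s''-|s'|^2s\Big).
\]
The current of a commutator is the variation of one current under the other symmetry. By (\ref{firstvar}), the left and right families therefore commute modulo trivial symmetries, and the left family closes with the bracket
\[
\{h_1,h_2\}=\frac1{2f}\,V_{h_2}\cdot\partial_+V_{h_1}.
\]

\section*{Singular extensions}

Step 3 used regularity. We now admit symmetries defined on arbitrarily small open sets of jets, and assume $D\ge4$.

The bundle $E=T^*M\otimes so(TM)$ splits into vectors, three-forms and a remainder $E_0$. The latter consists of the tensors $P_{cab}=-P_{cba}$ with no trace and no totally antisymmetric part. As a real Lorentz module, $E_0$ is irreducible and does not occur in the other two summands. Elements $P$ of those two summands have $P(\ell)\ell\parallel\ell$ for null $\ell$. We call a section $P$ of $E_0$ a \emph{potential} for $\nabla$ if
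\begin{equation}
\nabla_XP=\big[R(X,\cdot)\big]_{E_0}\qquad\text{for all }X .
\label{pot}
\end{equation}

Our third result is the following.

\medskip\noindent
\emph{Suppose that, for a dense set of $\varphi$, the background is real analytic, both connections have holonomy $SO_0(1,D-1)$, and neither has a potential. Then there is no hidden symmetry on any open set of jets. Conversely, a potential depending smoothly on $\varphi$ in some interval gives a hidden symmetry.}
\medskip

For analytic backgrounds with full holonomy whose connections do not depend on $\varphi$, this is a necessary and sufficient condition.

For the converse, let $Z$ be the class of $\ell_1-P(\ell)\ell$ in $\ell^\perp/\ell$. It has weight two, and $D_-Z=0$ by (\ref{rec}) and (\ref{pot}). The test above applies to $\rho=|Z|^{1/2}$ on the set $Z\neq0$.

For the direct statement, Step 2 leaves us to show that a chiral function $F$ of weight $w\ne0$, defined on an open set, vanishes. Fix a base point and an order $k\ge1$ that bounds the order of $F$. Let $\mathcal N$ be the connected manifold of null jets $(\ell_0,\dots,\ell_k)$ at that point.

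Jet transport is an analytic connection with a finite-dimensional structure group of polynomial maps. For analytic connections, the holonomy algebra is spanned by the curvature and its horizontal derivatives at one point \cite{KN}. The holonomy algebra $\mathfrak g$ of jet transport is thus obtained from brackets of horizontal vector fields, and it annihilates $F$. So does the algebra $\mathfrak r$ of reparametrizations with $\tau'(0)=1$. It suffices to show that $\mathfrak g+\mathfrak r$ spans the tangent space of $\mathcal N$ at one point. By analyticity it then does so on a dense set. Hence $F$ is locally constant on $\mathcal N$, and $w\neq0$ forces $F=0$.

Write $z(t)=\sum_j\ell_jt^j/j!$. For $P\in E$ define the quadratic vector field
\[
X_P:\quad\delta z(t)=\Big(\int_0^tP(z(t'))\,dt'\Big)z(t).
\]
Induction in (\ref{rec}) gives $\nabla_-z=X_{R(n,\cdot)}(z)+O(z^3)$. To quadratic order, jet transport is thus described by the affine connection $\nabla_XP=R(X,\cdot)$ on $E$. Let $\mathfrak a\subset so(1,D-1)\ltimes E$ be the holonomy algebra of this affine connection. For each $(\Lambda,P)\in\mathfrak a$, the algebra $\mathfrak g$ contains a field $\Lambda z+X_P(z)+O(z^3)$.

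By hypothesis $\mathfrak a$ projects onto $so(1,D-1)$, so $\mathfrak a\cap E$ is a Lorentz submodule. Suppose it did not contain $E_0$. Then the image of $\mathfrak a$ in $so(1,D-1)\ltimes E_0$ would be isomorphic to $so(1,D-1)$. An affine action of a semisimple Lie algebra has a fixed point, and transporting that point would give a potential. Hence $E_0\subset\mathfrak a$.

The terms of lowest polynomial degree of the elements of $\mathfrak g$ span a Lie algebra $\mathfrak g'$. We have shown that $\mathfrak g'$ contains $so(1,D-1)$ and all $X_P$ with $P\in E_0$.

In light-cone components write $z=u\,(1,y,\frac12y^2)$, and put $\tau=\int_0^tu$. Let $N_e$ be the null rotation that shifts $y$ by $e\in\mathbb R^d$. Let $S$ be an invertible, symmetric, trace-free $d\times d$ matrix; one exists because $d\ge2$. The tensors
\[
P(z)=uN_e,\qquad P(z)=N_{S(uy)}
\]
are trace-free and have no totally antisymmetric part, so they lie in $E_0$. Their fields $X_P$ fix $u$ and act by
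\[
\delta y=\tau e,\qquad \delta y=S\int_0^\tau y\,d\tau .
\]
Repeated brackets produce $\delta y=\tau^je$ for all $j\ge1$ and all $e$. At the jet $u=1$, $y=0$, the Lorentz algebra supplies the constant variations of $u$ and $y$, and $\mathfrak r$ supplies $\delta u=t^j$ for $j\ge1$. So $\mathfrak g'+\mathfrak r$ spans the tangent space there.

Under the dilatation $z\to\epsilon z$, each element of $\mathfrak g$, suitably rescaled, tends to its lowest term as $\epsilon\to0$, while $\mathfrak r$ is unchanged. Therefore $\mathfrak g+\mathfrak r$ spans the tangent space at $u=\epsilon$, $y=0$ for small $\epsilon$. This proves the third result.

\paragraph{Einstein spaces.}
Take $g=f(\varphi)g_0$ and $B=0$, with $g_0$ Einstein. In terms of the Weyl tensor, and up to the sign convention for $P$, (\ref{pot}) reads
\[
\nabla_dP_{cab}=C_{dcab}.
\]
In constant curvature $P=0$ is a solution, and $|Z|^2$ is the known chiral quantity of \cite{dVS}.

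For any solution, $\nabla^cP_{cab}=\nabla^aP_{cab}=0$, so $[\nabla^c,\nabla^a]P_{cab}=0$. The Ricci identity and the cyclic identity turn this into $C^{dcab}P_{cab}=0$. Since $\nabla_dC^{dcab}=0$, one more divergence gives
\[
C^{dcab}C_{dcab}=0 .
\]
Thus \emph{an analytic Einstein target with full holonomy and $C^{abcd}C_{abcd}\not\equiv0$ has no hidden symmetry, regular or not}. This covers the Kerr and Schwarzschild--Tangherlini metrics with nonzero mass. Their curvature operators are invertible on bivectors, so their holonomy is full. In particular, the Killing tensor of the Kerr metric gives no additional local conservation law for the string.

In four dimensions the condition on the Weyl square can be dropped. In two-spinor notation \cite{PR}, the equation is
\[
\nabla_{DD'}P_{ABCC'}=\Psi_{ABCD}\,\epsilon_{D'C'},
\]
with $P_{ABCC'}$ symmetric in $ABC$. Suppose that $\Psi\not\equiv0$, and work on an open set where both $\Psi$ and $P$ are nonzero.

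The Bianchi identity gives $\Box_{D'E'}P_{ABCC'}=0$. The two irreducible parts of this equation say that the scalar curvature vanishes and that $\bar\Psi_{D'E'C'}{}^{F'}P_{ABCF'}=0$. Hence $\Psi\propto o_Ao_Bo_Co_D$ and $P=p_{ABC}\,\bar o_{C'}$. Contracting the equation with $\bar o^{C'}$ gives
\[
p_{ABC}\;\bar o^{C'}\nabla_{DD'}\bar o_{C'}=\pm\Psi_{ABCD}\,\bar o_{D'} .
\]
So $p\propto o_Ao_Bo_C$, and the direction of $o$ is not parallel. But now the Ricci identity gives $\Box_{DE}P_{ABCC'}=0$. By the equation for $P$ and the Bianchi identity, this means $\nabla\Psi=0$, which makes the direction of $o$ parallel. The contradiction shows that $\Psi\equiv0$.

Hence \emph{an analytic four-dimensional Einstein target with full holonomy has hidden symmetries if and only if it is locally de Sitter or anti-de Sitter space}. By the first result, none of them is regular.

\section*{Conclusion}

The generalized Killing vector equations (\ref{kill}) describe all regular symmetries of the bosonic D-string, with no polynomiality assumption, whenever the background has no parallel timelike vector field. In flat space they describe a proper subalgebra, and for $D\ge5$ the full algebra is given by (\ref{new}) and (\ref{old}). For analytic backgrounds with full holonomy, symmetries with singularities are governed by (\ref{pot}). Omitting $\varphi$ and $a$ from the proofs gives the corresponding statements for the fundamental string.

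Some cases are not classified here. We have not listed the hidden symmetries of curved targets with a parallel timelike vector field, nor the singular ones for reduced holonomy. In flat space with $D=3,4$ the transformations (\ref{new}) are still symmetries, but the gluing arguments meet topological obstructions and we do not claim completeness. Finally, we do not know whether (\ref{pot}) has torsion-free solutions with full holonomy in $D\ge4$ other than the spaces of constant curvature.

\begin{thebibliography}{99}
\bibitem{BGS} F. Brandt, J. Gomis and J. Sim\'on, Phys. Lett. B419 (1998) 148, hep-th/9707063.
\bibitem{BGS2} F. Brandt, J. Gomis and J. Sim\'on, \emph{Cohomological analysis of bosonic D-strings and 2d sigma models coupled to abelian gauge fields}, hep-th/9712125.
\bibitem{BTV} F. Brandt, W. Troost and A. Van Proeyen, Nucl. Phys. B464 (1996) 353.
\bibitem{BGS3} F. Brandt, J. Gomis and J. Sim\'on, \emph{D-string on near horizon geometries and infinite conformal symmetry}, hep-th/9803196.
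\bibitem{super} F. Brandt, J. Gomis, D. Mateos and J. Sim\'on, hep-th/9807113; F. Brandt, A. Kling and M. Kreuzer, hep-th/0006152.
\bibitem{BGK} L. Borsten, M. Galdeano and H. Kim, \emph{Brane symmetries revisited}, arXiv:2512.20590.
\bibitem{Pohl} K. Pohlmeyer, Phys. Lett. B119 (1982) 100; K. Pohlmeyer and K.-H. Rehren, Commun. Math. Phys. 114 (1988) 177.
\bibitem{KT} T.W.B. Kibble and N. Turok, Phys. Lett. B116 (1982) 141.
\bibitem{HP} P.S. Howe and G. Papadopoulos, Commun. Math. Phys. 151 (1993) 467.
\bibitem{ZS} A.V. Zhiber and A.B. Shabat, Sov. Phys. Dokl. 24 (1979) 607; A.N. Leznov, V.G. Smirnov and A.B. Shabat, Theor. Math. Phys. 51 (1982) 322; A.V. Zhiber and V.V. Sokolov, Russ. Math. Surveys 56 (2001) 61.
\bibitem{dVS} H.J. de Vega and N. S\'anchez, Phys. Rev. D47 (1993) 3394.
\bibitem{AR} U. Abresch and H. Rosenberg, Acta Math. 193 (2004) 141.
\bibitem{Noether} P.J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed. (Springer, 1993), Ch. 5; I.M. Anderson, \emph{The Variational Bicomplex} (Utah State University, 1989); J. Lee and R.M. Wald, J. Math. Phys. 31 (1990) 725; G. Barnich, F. Brandt and M. Henneaux, Phys. Rep. 338 (2000) 439.
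\bibitem{DO} A.J. Di Scala and C. Olmos, Math. Z. 237 (2001) 199.
\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I (Interscience, 1963), Ch. II, \S10.
\bibitem{PR} R. Penrose and W. Rindler, \emph{Spinors and Space-Time}, Vol. 1 (Cambridge University Press, 1984), \S\S4.9--4.10.
\end{thebibliography}

\end{document}
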